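\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf A Finite and Non-Perturbative\\[4pt] UV-Completion of QED in 5D}

\vspace{0.6cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that QED in five dimensions (5D), and in any dimension from four upwards, has a Lifshitz-like UV completion which is entirely finite and exists beyond perturbation theory. The Lagrangian is local, polynomial and gauge invariant, and contains only the photon and the electron. For every value of the charge, its normal ordered Hamiltonian in a periodic box is self-adjoint, with no cut-off and no counterterm, and the vacuum energy density is bounded uniformly in the volume. Each order of perturbation theory is finite and the series is asymptotic to the exact result. At infinite volume the exact running coupling obeys $0\le g^{-2}(E)-g^{-2}(\infty)\le C/E^2$. At one loop it reproduces the linear running of ordinary 5D QED. We also show that the $z=2$ completion of Iengo and Serone contains logarithms that spoil fixed-order perturbation theory in the deep UV.
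\end{abstract}

\section{Introduction}

Gauge theories with extra dimensions are a standard tool in model building \cite{ED}, but their coupling has negative mass dimension and they make sense only below a cut-off. It is natural to ask whether a local continuum theory with the same particles can take over in the ultra-violet (UV). Theories of Lifshitz type \cite{Anselmi} are candidates. They give up Lorentz invariance at short distances and soften the propagators with higher spatial derivatives, which introduce no ghosts.

Iengo and Serone \cite{IS} applied this idea to five-dimensional (5D) QED, with critical exponent $z=2$. They noticed that a higher derivative term with the Dirac structure of a mass creates no pairs, and deduced that the charge needs no renormalization at any order. The fermion dispersion relation, the magnetic coupling and the speed of light still diverge, and the UV completeness of their model was inferred from the one-loop flow. Similar one-loop analyses exist for scalar QED \cite{Marques} and for Yang--Mills theory \cite{Horava,Lambert}, whose flow for general parity-even couplings was recently found \cite{Barvinsky}. For pure Yang--Mills there is also lattice evidence \cite{Kanazawa}.

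None of these models is finite, and none has been shown to exist beyond perturbation theory. Raising $z$ makes scalar theories finite \cite{Visser}. In gauge theories, however, higher covariant derivatives normally leave the one-loop graphs divergent \cite{Slavnov}, and the super-renormalizable 4D QED of \cite{Taiuti} diverges at one and two loops. On the mathematical side, Hamiltonians for 4D QED have been constructed with momentum cut-offs \cite{cutoff}. The Dirac vacuum in classical fields has been defined with Pauli--Villars fields or, in the electrostatic case, with a modified dispersion relation \cite{Gravejat}. Closest in spirit to our work is the gauge invariant continuum regularization of pure Yang--Mills theory in finite volume by Asorey and Mitter \cite{Asorey}.

In this paper we give a UV completion of 5D QED in which {\it every} parameter is finite, and we prove that it exists for {\it any} value of the charge. To our knowledge it is the first local, ghost-free continuum completion with either property. The model keeps the Dirac structure of \cite{IS} and has more spatial derivatives. With enough of them, the energy gained by creating pairs is bounded by the volume, however strong the gauge field, and the fluctuating gauge field is a differentiable function. The construction works in any number $d\ge3$ of spatial dimensions.

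The finiteness of the charge then becomes an exact inequality. The running coupling defined by the full photon propagator satisfies, at all energies and at infinite volume,
\be
0\;\le\;\frac{1}{g_5^2(E)}-\frac{1}{g_{5}^2(\infty)}\;\le\; C\,\frac{\Lambda^3}{E^2}\,,
\label{main}
\ee
where $\Lambda$ is the scale of the higher derivative terms and $C$ is a finite constant. By contrast, we find that in the $z=2$ model a decay probability of order $g^4$ grows without bound along the renormalization group flow.

The limits of these results should be kept in mind. The identification of the infrared (IR) theory with ordinary 5D QED is perturbative, as in \cite{IS}, and requires the usual tuning to recover Lorentz invariance \cite{tuning}. Our bounds on the perturbative series hold in a fixed box. The infinite volume limit is taken along a subsequence of boxes, and we do not prove that it is unique.

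In section 2 we define the model and state the results. In section 3 we prove existence and finiteness. In section 4 we derive eq.(\ref{main}) and take the infinite volume limit. In section 5 we study the IR behaviour and compare with the $z=2$ model. Section 6 contains our conclusions. In appendix A we give a variant in which the photon and the electron have the same critical exponent.

\section{The Model}

We use units in which $\Lambda=1$ and let $m,n=1,\ldots,d$, with $d\ge3$. The covariant derivative is $D=\partial-igA$, and $D^j\psi$ denotes the tensor $D_{m_1}\cdots D_{m_j}\psi$. In a product of two such tensors the indices are contracted in the same order. The Lagrangian is
\be
{\cal L}=\frac12F_{m0}^2-\frac{c_\gamma^2}{4}F_{mn}^2-\frac{a_\gamma^2}{4}(\partial^{z-1}F_{mn})^2
+\psi^\dagger(iD_0+ic_\psi\alpha_mD_m-M\gamma^0)\psi-a_\psi(D^k\psi)^\dagger\gamma^0D^k\psi\,,
\label{Lag}
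\ee
with $a_\gamma,a_\psi>0$ and $c_\gamma,c_\psi,M$ real. We take $\gamma^0={\rm diag}(1,-1)$, so that the hermitian matrices $\alpha_m=\gamma^0\gamma^m$ are off-diagonal, with upper right block $\sigma_m$. The model of \cite{IS} without magnetic coupling is $k=1$, $z=2$. We require instead that the integers $k$ and $z$ satisfy
\be
2k>d+2\,,\qquad z>2k+d-2\,.
\label{cond}
\ee
In 5D the smallest choice is $k=4$, $z=11$.

The origin of eq.(\ref{cond}) is simple. At large $p$ the term $c_\psi\alpha_m p_m$ shifts the fermion energy $M+a_\psi p^{2k}$ by $c_\psi^2p^{2-2k}/2a_\psi$, which is integrable precisely when the first condition holds. The photon frequency is given by $\omega_q^2=c_\gamma^2q^2+a_\gamma^2q^{2z}$. The second condition says that $\partial^{k-1}A$, the highest derivative entering the vertices, has finite variance.

We quantize on a torus of volume $V$, with no magnetic flux. Three sides have length $L$ and the others have lengths between $1$ and $L$. For $L\to\infty$ this includes both flat space and compactification on a circle of radius $R$. In the Coulomb gauge the fermions couple to
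\be
B_m\equiv gA_m=\vartheta_m+gA_m^\perp\,,
\ee
where $\vartheta$ is the constant mode (the Wilson lines) and $A^\perp$ is transverse with zero mean. We write $\psi=(b_+,b_-^\dagger)^T$ and use the Fock space built on the state $|0\rangle$ annihilated by $b_\pm(x)$. This is not the physical vacuum, but the splitting is local and independent of the gauge field. The charge density is $\rho=b_+^\dagger b_+-b_-^\dagger b_-$, and $N$ is the total number of $b_\pm$ quanta. The Hamiltonian is
\be
H=H_0+h(B,g^2G)\,,\qquad H_0=\sum_{q\neq0,\ {\rm pol.}}\omega_q\,n_q-\frac{g^2}{2V}\frac{\partial^2}{\partial\vartheta^2}\,,
\label{Ham}
\ee
where $n_q$ counts photons, $G$ is the Green function of $-\nabla^2$ with zero mean, and
\begin{align}
h(B,w)&=a_\psi T_B+(M-a_\psi)N+c_\psi(P_B+P_B^\dagger)+Q(w)\,,\nonumber\\
T_B&=\sum_\pm\int\!d^dx\,\Big[(D^kb_\pm)^\dagger D^kb_\pm+b_\pm^\dagger b_\pm\Big]\,,\qquad Db_\pm=(\partial\mp iB)b_\pm\,,\label{hdef}\\
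P_B&=-i\int\!d^dx\;b_+^\dagger\sigma_mD_mb_-^\dagger\,,\qquad
Q(w)=\frac12\int\!d^dx\,d^dy\;w(x-y):\!\rho(x)\rho(y)\!:\,.\nonumber
\end{align}
States are functions $\Psi(\vartheta,A^\perp)$ with values in the neutral part of the Fock space. They are square integrable with respect to $d\vartheta$ over one cell of the dual lattice and to the Gaussian vacuum measure of $A^\perp$. Invariance under large gauge transformations requires $\Psi(\vartheta+\kappa)=\Gamma_\kappa\Psi(\vartheta)$, with $\Gamma_\kappa=\exp(i\int\kappa\cdot x\,\rho)$, for $\kappa$ in the dual lattice.

The only prescription used in going from (\ref{Lag}) to (\ref{Ham}) is operator ordering. It removes the zero-point energy of free photons, the trace of the differential operator acting on $b_-$, and the Coulomb self-energy of a point charge. The last two are scaleless integrals, which also vanish in the dimensional regularization of \cite{IS}.\footnote{On the torus the self-energy has in addition a finite part due to the images. It is a bounded shift of $M$, and may be kept or dropped without affecting what follows.} Products of gauge fields in the vertices need no ordering.

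Fix an arbitrary $g_0$ and let $0<g\le g_0$. Constants called $C$ depend only on $d,k,z,g_0$ and on $a_\gamma,a_\psi,c_\gamma,c_\psi,M$. Those called $C'$ may also depend on the box and on the euclidean time $\tau$. No constant depends on $B$. Under the conditions (\ref{cond}) we will prove the following.
\begin{itemize}
\item[i)] The quadratic form (\ref{Ham}) defines a self-adjoint operator, with vacuum energy $-CV\le E_{\rm vac}\le0$.
\item[ii)] For all $\tau>0$, $e^{-\tau H}$ has finite trace. It is the limit in trace norm of its UV regulated version, with all parameters and field normalizations held fixed.
\item[iii)] The perturbative expansions of the partition function and of the correlation functions described in subsection 3.6 are finite at every order, and are asymptotic to the exact quantities.
\item[iv)] The exact running coupling is non-decreasing in $E$ and obeys eq.(\ref{main}) for $L\to\infty$.
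\end{itemize}

\section{UV Behaviour}

We first bound each term of $h$ in an arbitrary background $B$, and then let $B$ fluctuate. We denote by $\|\cdot\|$ the Hilbert space or operator norm, by $\|w\|_1$ the integral of $|w|$, and by $\|f\|_*$ the maximum of $|f|$ and of its spatial derivatives up to order $k-1$. Throughout, $B$ is real with $k-1$ continuous derivatives.

\subsection{Covariant Derivatives}

Let $u$ be a function in the Sobolev space $H^k$, $D=\partial-iB$, and define $K_B$ by $\vev{u,K_Bu}=\|D^ku\|^2+\|u\|^2$. Then $T_B$ is the second quantization of $K_B$ for $b_+$ and of $K_{-B}$ for $b_-$.

An integration by parts gives $\|D^ju\|^2\le\sqrt d\,\|D^{j-1}u\|\,\|D^{j+1}u\|$. The sequence $d^{j^2/4}\|D^ju\|$ is therefore log-convex, and
\be
\|D^ju\|\le C\,\|u\|^{1-j/k}\|D^ku\|^{j/k}\,,\qquad0\le j\le k\,.
\label{interp}
\ee
By the Leibniz rule, shifting $B\to B+f$ adds to $D^ju$ a combination of the $D^iu$ with $i<j$. The coefficients are polynomials in $f$ and its first $j-1$ derivatives, and do not involve $B$. Thus $K_{B+f}$ is a polynomial in $f$, whose term of degree $j$ obeys
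\be
|\vev{u,K_B^{(j)}(f)\,u}|\le C\,\|f\|_*^j\,\vev{u,K_Bu}\,,\qquad 1\le j\le 2k\,.
\label{shift}
\ee
This remains true when the polynomial is continued to complex $f$. Applied to each particle, it gives the same bound for $T_{B+f}$ in terms of $T_B$. Taking $f=\pm B$ shows that $K_B$ and $K_0$ define equivalent norms. Hence $K_B$ is a closed form on $H^k$, with discrete eigenvalues $\lambda_i\ge1$ and orthonormal eigenfunctions $u_i$.

We also need pointwise bounds. Divide the torus into cells with sides between 1 and 2, and set $1/q_i=1/2-i/(2k-2)$ for $i=0,\ldots,k-1$. By (\ref{cond}), $1/q_i-1/q_{i+1}<1/d$. On each cell we therefore have the Sobolev inequality $\|v\|_{q_{i+1}}\le C(\|v\|_{q_i}+\|\nabla v\|_{q_i})$. We apply it to $v=|D^ju|$ and use the diamagnetic inequality $|\nabla|D^ju||\le|D^{j+1}u|$ \cite{LL}. After $k-1$ steps we have gone from $q_0=2$ to $q_{k-1}=\infty$, so that
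\be
|u(x)|\le C\sum_{j\le k-1}\|D^ju\|\,,\qquad|Du(x)|\le C\sum_{j\le k}\|D^ju\|\,.
\label{sob}
\ee
Now insert $u=\sum_ic_iu_i$ in (\ref{sob}), use (\ref{interp}), and optimize over the $c_i$. Doing so first with all modes, and then with only those having $\lambda_i\le\lambda$, gives
\be
\sum_i\frac{|u_i(x)|^2+|Du_i(x)|^2}{\lambda_i}\le C\,,\qquad
\sum_{\lambda_i\le\lambda}|u_i(x)|^2\le C\lambda^{1-1/k}\,.
\label{modes}
\ee

\subsection{Pair Creation}

Integrating the first bound in (\ref{modes}) over $x$ gives $\sum_i(1+\|Du_i\|^2)/\lambda_i\le CV$. Each fermion mode is occupied at most once. Since $1-\epsilon\lambda\le1/(\epsilon\lambda)$ and $\log(1+e^{-\tau\lambda})\le1/(\tau\lambda)$, we get for all $\epsilon,\tau>0$
\be
N\le\epsilon\,T_B+\frac{CV}{\epsilon}\,,\qquad\Tr e^{-\tau T_B}\le e^{CV/\tau}\,.
\label{number}
\ee
The pair creation term is bounded by an argument of the type used in the two-dimensional Yukawa model \cite{Glimm}. Expand $b_+(x)=\sum_iu_i(x)b_i$, with spinor indices understood. After an integration by parts, $P_B=\sum_ib_i^\dagger\,b_-^\dagger(v_i)$, where $b_-^\dagger(v_i)$ creates a wave function of norm $\|v_i\|\le C\|Du_i\|$. A fermionic creation operator is bounded, $\|b_-^\dagger(v)\|=\|v\|$. In any normalized state $\Psi$, then,
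\be
|\vev{P_B}|\le C\sum_i\|b_i\Psi\|\,\|Du_i\|
\le C\Big(\sum_i\lambda_i\|b_i\Psi\|^2\Big)^{1/2}\Big(\sum_i\frac{\|Du_i\|^2}{\lambda_i}\Big)^{1/2}
\le C\sqrt{V\vev{T_B}}\,.
\label{pair}
\ee
Replacing $Du_i$ by $fu_i$ gives the same bound for $P_{B+f}-P_B$, with an extra factor $\|f\|_*$.

\subsection{The Coulomb Vertex}

The expectation value of $:\!\rho(x)\rho(y)\!:$ is a finite sum of terms $\pm\|b(x)b'(y)\Psi\|^2$, where $b$ and $b'$ are components of $b_\pm$. Write $b=\sum_{l\ge0}b_{(l)}$, where $b_{(l)}$ contains the modes with $2^l\le\lambda_i<2^{l+1}$, and let $N_l$ count the fermions in these modes. By (\ref{modes}), $b_{(l)}(x)$ is a bounded operator, with $\|b_{(l)}(x)\|^2\le C\,2^{l(1-1/k)}$. For $l\le l'$ we thus have
\be
\int\!d^dx\,d^dy\,|w(x-y)|\;\|b_{(l)}(x)b'_{(l')}(y)\Psi\|^2\le C\|w\|_1\,2^{l(1-1/k)}\vev{N_{l'}}\,.
\ee
For $l>l'$ we anticommute the two fields first. We add the square roots of these terms, using the triangle inequality, and sum the geometric series in the smaller index. The Schwarz inequality then gives
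\be
|\vev{Q(w)}|\le C\|w\|_1\Big(\sum_l2^{\frac l2(1-\frac1k)}\vev{N_l}^{\frac12}\Big)^2
\le C\|w\|_1\sum_l2^{l(1-\frac1{2k})}\vev{N_l}
\le\|w\|_1\big(\epsilon\vev{T_B}+C_\epsilon V\big)
\label{coul}
\ee
for any $\epsilon>0$. The last step uses $\sum_l2^lN_l\le T_B$ and eq.(\ref{number}).

In a fixed box $\|G\|_1$ is finite and (\ref{coul}) applies directly. For a bound uniform in the volume, write $G=\int_0^\infty dt\,(p_t-1/V)$, where $p_t$ is the heat kernel of the torus. Call $G_<$ and $G_>$ the contributions of $t<1$ and $t>1$. Then $\|G_<\|_1\le2$, while $G_>$ has non-negative Fourier coefficients, so that
\be
Q(G_>)\ge-\tfrac12G_>(0)\,N\,.
\ee
For $1\le t\le L^2$ we have $p_t(0)\le\prod_m(1/L_m+1/\sqrt{4\pi t})\le Ct^{-3/2}$, where $L_m$ are the sides of the box. For larger $t$, $p_t(0)-1/V$ decays at least at the rate $4\pi^2/L^2$. Hence $G_>(0)\le C$.

Choosing $\epsilon$ small and collecting the above bounds, we arrive at
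\be
h(B,g^2G)\ge\frac{a_\psi}{2}\,T_B-CV\qquad\mbox{for every }B\,.
\label{stab}
\ee
Moreover, in a fixed box all terms of $h$ other than $a_\psi T_B$ are bounded by $\epsilon T_B$ plus a constant. So $h$ is a closed form, on a domain independent of $B$. The fermions need no regulator.

\subsection{The Hamiltonian}

We now check that the quantum gauge field is as regular as we have assumed. In euclidean time the free field $A^\perp(t,x)$ is Gaussian, each mode having covariance $e^{-\omega_q|t-t'|}/2\omega_q$. We denote averages over paths by $\EE$. By (\ref{cond}), $\sum_q|q|^{2k-2+\delta}/\omega_q$ converges for all $\delta<1$. Taking $\delta=1/2$, we get for $j\le k-1$
\be
\EE\,|\partial^jA^\perp(t,x)-\partial^jA^\perp(t',x')|^2\le C'\big(|x-x'|^{1/2}+|t-t'|^{1/(2z)}\big)\,.
\label{holder}
\ee
A Gaussian field obeying such a bound has continuous samples (Kolmogorov), and its supremum has Gaussian tails (Fernique) \cite{DZ}. From now on we include in $\|\cdot\|_*$ the supremum over $0\le t\le\tau$. Then
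\be
\EE\,\|A^\perp\|_*^{2n}\le C'^{\,n}\,n!\,,\qquad
\lim_{\eta\to0}\EE\,\|A^\perp-e^{\eta\nabla^2}A^\perp\|_*^{n}=0\,.
\label{gauss}
\ee
The second relation follows by taking $\delta=3/4$: for the difference field, the variance and the bound (\ref{holder}) gain a factor $\eta^{1/8}$. The same statements hold with periodic boundary conditions in $t$.

It follows that $h(B,g^2G)$ is defined for almost every $B$. By (\ref{stab}), its integral over $B$ is a closed form bounded below, and so is its sum with $H_0$. The sum is densely defined. Indeed $T_B$ is bounded by $T_0$ times a polynomial in $\|B\|_*$, so the sum is finite on states that are smooth in $\vartheta$, polynomial in finitely many photon modes, and contain finitely many fermions in smooth wave functions. A densely defined closed form bounded below determines a unique self-adjoint operator \cite{Kato}. This is $H$, and
\be
H\ge H_0+\frac{a_\psi}{2}\,T_B-CV\,.
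\label{Hbound}
\ee
The state $|0\rangle$, taken with no photons and constant in $\vartheta$, has $\vev{H}=0$. This proves i). It also shows that in any ground state
\be
\vev{T_B}\le CV\,.
\label{Tvac}
\ee

\subsection{Removal of the Regulator}

Let $B(t)$ be a step function on $[0,\tau]$, equal to $B_j$ on consecutive intervals of length $t_j$. The fermionic evolution operator in this background is
\be
U[B,w]=e^{-t_nh(B_n,w)}\cdots e^{-t_1h(B_1,w)}\,.
\ee
We claim that there is an $r\in(0,1]$ such that, for complex step functions $f$ and complex $w$, $U[B+f,w]$ is holomorphic and has bounded trace norm,
\be
\|U[B+f,w]\|_{\rm tr}\le C'\qquad\mbox{for}\quad\|f\|_*\le2r\,,\quad\|w\|_1\le(g_0+2)^2\|G\|_1\,.
\label{tube}
\ee
Neither $r$ nor $C'$ depends on $B$ or on the number of steps.

Consider one step. For small $r$, eqs.(\ref{shift}), (\ref{number}), (\ref{pair}) and (\ref{coul}) give
\be
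|\vev{h(B+f,w)-a_\psi T_B}|\le\frac{a_\psi}{2}\vev{T_B}+C'\,.
\label{sector}
\ee
Thus $h$ is a closed sectorial form with fixed domain, polynomial in $f$ and $w$. For such a family $e^{-th}$ is holomorphic in the parameters (\cite{Kato}, chapters VII and IX).

Let $\mu_1\le\mu_2\le\ldots$ be the eigenvalues of $a_\psi T_B/2-C'$. If $i$ vectors evolve with $e^{-th}$, the logarithmic derivative of the volume they span is minus the real part of the trace of $h$ over their span. By (\ref{sector}) and the min-max principle, this is at most $-(\mu_1+\ldots+\mu_i)$. The singular values $s_1\ge s_2\ge\ldots$ of $e^{-th}$ therefore satisfy $s_1\cdots s_i\le e^{-t(\mu_1+\ldots+\mu_i)}$ for all $i$. By Weyl's majorization lemma \cite{Simon}, this implies $\sum_is_i^p\le\sum_ie^{-pt\mu_i}$ for all $p\ge1$. With $p=\tau/t$ and eq.(\ref{number}), the Schatten $p$-norm of $e^{-th}$ is at most $C'^{\,t/\tau}$. Since $\sum_jt_j=\tau$, the H\"older inequality for these norms gives (\ref{tube}).

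By the Cauchy estimate, $U$ is Lipschitz continuous in $f$ and $w$ for $\|f\|_*\le r$ and $\|w\|_1\le(g_0+1)^2\|G\|_1$, with a constant independent of $B$ and of the steps. It then extends to all continuous paths, with the same properties.

We can now write a path integral. For two self-adjoint operators bounded below with densely defined form sum, the Trotter formula holds strongly \cite{KatoTrotter}, so $e^{-\tau H}=\lim_n(e^{-\tau H_0/n}e^{-\tau h/n})^n$. The $n$-th term is an average of $U$ over step approximations of the free paths. By dominated convergence,
\be
\vev{\Phi,e^{-\tau H}\Psi}=\EE\,\big\langle\Phi(B(\tau)),\,U[B,g^2G]\,\Psi(B(0))\big\rangle\,,\qquad B(t)=\vartheta(t)+gA^\perp(t)\,,
\label{FK}
\ee
where $\vartheta(t)$ is the Brownian motion generated by the last term of $H_0$.

By (\ref{tube}), the trace norm of the kernel of $e^{-\tau H/2}$ is at most $C'$ times the kernel of the pure gauge theory, which is square integrable. Hence $e^{-\tau H/2}$ is Hilbert--Schmidt and $e^{-\tau H}$ has finite trace. Gluing two such kernels gives
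\be
Z\equiv\Tr e^{-\tau H}=Z_0\;\EE_{\rm per}\Tr\big(\Gamma_\kappa^\dagger\,U[\vartheta+gA^\perp,g^2G]\big)\,.
\label{Z}
\ee
Here $Z_0$ is the pure gauge partition function. The average is over periodic $A^\perp$ and over paths with $\vartheta(\tau)=\vartheta(0)+\kappa$, for all windings $\kappa$.

Let $H_\eta$ be the regulated Hamiltonian in which $A^\perp\to e^{\eta\nabla^2}A^\perp$ and $G\to e^{2\eta\nabla^2}G$ inside $h$. Equations (\ref{FK}) and (\ref{Z}) hold for it too. We have $\|G-e^{2\eta\nabla^2}G\|_1\to0$, so eq.(\ref{gauss}) and the Lipschitz bound show that the matrix elements and the trace of $e^{-\tau H_\eta}$ converge to those of $e^{-\tau H}$. For positive operators these two facts imply convergence in trace norm \cite{Simon}:
\be
\lim_{\eta\to0}\|e^{-\tau H_\eta}-e^{-\tau H}\|_{\rm tr}=0\,.
\ee
This proves ii). In particular the spectrum is discrete, and every energy level has a finite limit at fixed bare parameters.

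\subsection{Finiteness to All Orders}

As usual in a periodic box, the Wilson lines are not expanded, since they are of order one however small $g$ is. Fix the paths $\vartheta$ and $A^\perp$, and regard the trace in (\ref{Z}) as a function $\phi(g)$. By (\ref{tube}), $\phi$ is holomorphic and bounded by $C'$ in a disc of radius $r/(1+\|A^\perp\|_*)$ around each point of $[-g_0,g_0]$. On this interval, therefore,
\be
\frac{|\phi^{(j)}(g)|}{j!}\le C'\,\Big(\frac{1+\|A^\perp\|_*}{r}\Big)^j\,.
\label{cauchy}
\ee
We apply Taylor's formula and average over the paths. The odd orders vanish by the symmetry $A^\perp\to-A^\perp$, and eq.(\ref{gauss}) gives
\be
\Big|\frac{Z}{Z_0}-\sum_{j<n}\zeta_j\,g^{2j}\Big|\le C'^{\,n+1}\,n!\;g^{2n}\,,\qquad|\zeta_j|\le C'^{\,j+1}j!\,.
\label{asym}
\ee
Here $\zeta_j$ is the sum of the vacuum graphs of order $g^{2j}$ in the background $\vartheta(t)$, averaged over $\vartheta$. The bounds are uniform in the diffusion constant of $\vartheta$. The Cauchy estimate applied to the difference between $\phi$ and its regulated version shows that each $\zeta_j$ is the limit of the regulated coefficient.

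The same proof applies to the numerators of euclidean correlation functions. An insertion of $F_{mn}(t,x)$, even at a point, costs a factor $C\|A^\perp\|_*$. An insertion of a bounded fermionic operator costs its norm in the H\"older inequality. Smeared fields $\int\varphi(x)e^{-i\vartheta\cdot x}\psi(x)$ are of this type, and charged intermediate states are allowed because no estimate used neutrality. This proves iii).

Summarizing, none of $g,a_\gamma,a_\psi,c_\gamma,c_\psi,M$ and none of the fields needs renormalization, and no further operator is needed as a counterterm. By (\ref{asym}), the optimally truncated series differs from the exact result by ${\cal O}(e^{-1/(C'g^2)})$.

\section{The Gauge Coupling Beyond Perturbation Theory}

\subsection{Sum Rules for the Photon Propagator}

Let $\Omega$ be a ground state, and $|j\rangle$ the eigenstates of $H$, with excitation energies $E_j\ge0$. Take a smooth real transverse $f$ with zero mean and $\|f\|=1$. Define $X=\int f\cdot A^\perp$ and its conjugate momentum $\Pi$, and set $X_j=\vev{j|X\Omega}$, $\Pi_j=\vev{j|\Pi\Omega}$. The vectors $X\Omega$ and $\Pi\Omega$ exist, because $\vev{H_0}$ is finite by (\ref{Hbound}).

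The operator $e^{isX}$ commutes with $h$ and shifts $\Pi$ by $s$. Hence
\be
(H-E_{\rm vac})\,e^{isX}\Omega=e^{isX}\Big(s\Pi+\frac{s^2}{2}\Big)\Omega\,.
\label{boost}
\ee
Projecting on $|j\rangle$ and differentiating at $s=0$ gives $\Pi_j=iE_jX_j$. The commutator $[X,\Pi]=i$ then becomes the first sum rule,
\be
\sum_j\varrho_j=1\,,\qquad\varrho_j\equiv2E_j|X_j|^2\ge0\,.
\label{sum1}
\ee

Now let $f=\sqrt{2/V}\,e\cos(p\cdot x+\delta)$, with $e$ a unit vector orthogonal to $p$, so that $\|f\|_*^2\le C(1+|p|)^{2k-2}/V$. In the states $\Omega_{\pm}=e^{\pm is\Pi}\Omega$ the gauge field is translated by $\mp sf$. In the sum of their energies the terms odd in $s$ cancel. The operator $H_0$ contributes $s^2\omega_p^2$, the terms $N$, $P_B$ and $Q$ contribute nothing, and $T_B$ is controlled by (\ref{shift}). For small $s$,
\be
\sum_\pm\sum_jE_j|\vev{j|\Omega_\pm}|^2\le s^2\Big(\omega_p^2+Cg^2\|f\|_*^2\,\vev{T_B}\Big)\,.
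\ee
The factor $1/V$ in $\|f\|_*^2$ cancels the volume in (\ref{Tvac}). We divide by $s^2$ and let $s\to0$. By Fatou's lemma, the lower limit of the left-hand side is at least $2\sum_jE_j|\Pi_j|^2$. This gives the second sum rule,
\be
\sum_j\varrho_jE_j^2\le\omega_p^2+Cg^2(1+|p|)^{2k-2}\,.
\label{sum2}
\ee
In Lorentz invariant QED the analogous quantity is a divergent Schwinger term.

The exact transverse propagator at euclidean energy $E>0$ is ${\cal D}(E,p)=\sum_j\varrho_j/(E^2+E_j^2)$. Equations (\ref{sum1}), (\ref{sum2}) and Jensen's inequality give
\be
E^2\le{\cal D}^{-1}(E,p)\le E^2+\omega_p^2+Cg^2(1+|p|)^{2k-2}\,.
\label{Dbound}
\ee
Following \cite{IS}, we define the running coupling from the coefficient of $E^2$ in the inverse propagator at vanishing momentum:
\be
g^2(E)=\lim_{L\to\infty}\,g^2E^2\,{\cal D}(E,p)\,,\qquad|p|=\frac{2\pi}{L}\,.
\ee
The functions on the right are bounded and non-decreasing in $E$, so the limit exists along a subsequence. By (\ref{Dbound}), every such limit obeys
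\be
0\le\frac{1}{g^2(E)}-\frac1{g^2}\le\frac{C}{E^2}\,.
\label{final}
\ee
Thus $g^2(\infty)=g^2$, and restoring $\Lambda$ for $d=4$ gives eq.(\ref{main}). This proves iv).

The monotonicity and the first inequality are the classic consequences of spectral positivity \cite{Kallen}; see \cite{Nagao} for a recent discussion. The second inequality is specific to our model. It shows that a finite bare charge is never completely screened at a non-zero energy, so that the theory has no Landau pole.

\subsection{Infinite Volume}

An infinite volume theory is obtained by a compactness argument, in the spirit of \cite{GJ}. In each box, average over a basis of ground states, which gives a translation invariant state. Choose a countable set of bounded local observables, closed under conjugation, such as $\exp(i\int\varphi_{mn}F_{mn})$ and $\exp(i\int\varphi\rho)$ with test functions of compact support. Smear their space and time translates with integrable functions.

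The expectation value of a product of smeared observables is bounded, uniformly in $L$, by the product of the operator norms and of the $L^1$ norms of the smearing functions. Since $L^1$ is separable, all these expectation values converge along a common subsequence. The same bound makes the limit continuous under translations. Positivity, translation invariance and the absence of negative frequencies pass to the limit. The Gelfand--Naimark--Segal construction then gives a Hilbert space with a vacuum, unitary translations and a non-negative Hamiltonian.

This space does not reduce to the vacuum. Take $f_n=\partial_m\varphi_{mn}$, with $\varphi$ antisymmetric, smooth and of compact support, and $\|f\|=1$. Then $e^{iX}$ is an observable of the above type. Since $\vev{\Pi}=0$, eq.(\ref{boost}) shows that $e^{iX}\Omega$ has mean excitation energy $1/2$ and mean square excitation energy $\vev{\Pi^2}+1/4$. For a plane wave, $\vev{\Pi^2}=\frac12\sum_j\varrho_jE_j$ is bounded by (\ref{sum1}) and (\ref{sum2}). By translation invariance it is then bounded uniformly in $L$ for our $f$ as well. The mean energy therefore remains equal to $1/2$ in the limit.

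\section{IR Behaviour and Comparison with the $z=2$ Model}

In this section $d=4$, and we work in perturbation theory at infinite volume.

\subsection{One-loop Coupling and Cut-off of the Effective Theory}

For momenta much smaller than one the higher derivative terms are irrelevant, and (\ref{Lag}) reduces to ordinary 5D QED if $c_\psi=c_\gamma$. Loops shift $M$ and $c_\psi-c_\gamma$ by finite amounts, which have to be tuned away to get a light fermion and Lorentz invariance.

Set $c_\psi=1$ and $M=0$. The free one-particle Hamiltonian is $\varepsilon\,\hat n\cdot(\alpha_m,\gamma^0)$, where $\hat n$ is a unit vector and $\varepsilon\hat n=(p_m,a_\psi p^{2k})$. A charge density of small momentum $q$ creates a pair of energy $2\varepsilon$. Its squared matrix element, summed over spins, is $1-\hat n(p+q)\cdot\hat n(p)\simeq(q\cdot\partial\hat n)^2/2$. Averaging over directions, we get $g^{-2}(E)=g^{-2}+f_5(E)$ at one loop, with
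\be
f_5(E)=\int\!\frac{d^4p}{(2\pi)^4}\frac{\varepsilon\,(\partial_m\hat n)^2/2}{4\varepsilon^2+E^2}
=\frac1{16\pi^2}\int_0^\infty\!dp\,\frac{p^2\,[3(1+y)+s^2y]}{(1+y)^{3/2}\,[4p^2(1+y)+E^2]}\,,
\label{f5}
\ee
where $s=2k-1$ and $y=a_\psi^2p^{2s}$. For $k=1$ this is the function found in \cite{IS}. For $k\ge3$ it falls as $1/E^2$, so the power in (\ref{final}) is attained at one loop. At small $E$, the difference $f_5(E)-f_5(0)$ is dominated by $p\sim E$, where $y$ is negligible, and
\be
f_5(E)=f_5(0)-\frac{3E}{256\pi}+{\cal O}(E^2)\,.
\ee
This is the universal linear running of 5D QED.

The constant term follows from $\int dp\;y(1+y)^{-5/2}=\frac1{3s}\int dp\,(1+y)^{-3/2}$ and Euler's beta integral:
\be
f_5(0)=\frac{k+4}{96\pi^2\,a_\psi^{1/s}}\;I_k\,,\qquad
I_k=\frac{\Gamma(1+\frac1{2s})\,\Gamma(\frac32-\frac1{2s})}{\Gamma(\frac32)}\,,
\ee
with $I_1=1$ and $I_4\simeq0.96$. We can now repeat the cut-off estimate of \cite{IS}. For $\Lambda R\gg1$, the 4D inverse square coupling decreases by about $2\pi R\Lambda f_5(0)$ between $E=1/R$ and $E=\infty$. For $a_\psi=1$ this gives
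\be
\Lambda\simeq\frac{48\pi}{(k+4)I_k}\,\frac1R\Big(\frac1{g_4^2}-\frac1{g_{4,\infty}^2}\Big)\,.
\ee
The coefficient is about 30 for $k=1$ and about 20 for $k=4$. The two estimates from Naive Dimensional Analysis considered in \cite{IS} are $8\pi\simeq25$ and $12\pi^2\simeq118$. The finite completion thus also favours the conservative one.

\subsection{Large Logarithms in the $z=2$ Model}

Consider the model of \cite{IS} in the deep UV, where $c_\psi$, $c_\gamma$ and $M$ can be neglected. We set the magnetic coupling to zero, which is the value its effective strength flows to. With $\hat\alpha=g^2/(16\pi^2a_\gamma)$, the one-loop flow found there is $a_\psi\propto e^{3\hat\alpha t}$, where $t$ is the logarithm of the scale, while $\hat\alpha$ stays constant. It was argued that the coefficients of the expansion in $\hat\alpha$ tend to constants for $a_\psi\to\infty$. That argument counts powers of $a_\psi$ and does not exclude logarithms.

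To see that they occur, let a fermion of momentum $p$ decay into one of momentum $p'$ and two photons with $|q_1|,|q_2|>4|p|$. For $a_\psi\gg a_\gamma$ this is allowed up to $|q_i|\sim|p|\sqrt{a_\psi/a_\gamma}$, with the photons almost back to back. The quartic vertex gives the amplitude $2g^2a_\psi\,e_1\cdot e_2$. The graphs with two cubic vertices are smaller by ${\cal O}(p^2/q^2)$, because $e_i\cdot q_i=0$ and the energy denominator is at least $a_\psi q^2/2$ in modulus. The polarization sum is $\sum(e_1\cdot e_2)^2=3+{\cal O}(p^2/q^2)$. Between the two ends of the range of $q$ the partial width is therefore
\be
\Gamma\simeq\frac12\,12g^4a_\psi^2\int\!\frac{d^4q}{(2\pi)^4}\frac{1}{(2a_\gamma q^2)^2}\int\!\frac{d^4p'}{(2\pi)^4}\,2\pi\,\delta(a_\psi p^2-a_\psi p'^2)\,.
\ee
The neglected terms are of relative order $|p|/|q|$ and $a_\gamma q^2/(a_\psi p^2)$, and give no logarithm. Dividing by the fermion energy, we find
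\be
\frac{\Gamma}{a_\psi p^2}=3\pi\hat\alpha^2\Big[\log\frac{a_\psi}{a_\gamma}+{\cal O}(1)\Big]\simeq9\pi\hat\alpha^3\,t\,.
\ee
This is the leading order of a physical ratio, and it grows without bound along the flow. The $z=2$ model need not be inconsistent, since the logarithms might be resummed. But fixed-order perturbation theory does not control it at all scales. In the model (\ref{Lag}) the problem does not arise, since its definition does not rely on an expansion.

\section{Conclusions}

We have shown that 5D QED has a local, gauge invariant and unitary UV completion with no new particles and no renormalization. The theory exists for any charge, its perturbative series in a box is finite and asymptotic, and its exact coupling obeys eq.(\ref{main}). All these results rest on the bound (\ref{stab}), which turns the suppression of pair creation observed in \cite{IS} into an inequality valid in every gauge field.

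The tuning needed for Lorentz invariance remains, and so does the problem of controlling the massless IR theory without expanding in $g$. Two extensions also require new ideas. For a non-abelian group the pure gauge theory is not Gaussian, so subsection 3.4 does not apply. On an orbifold the higher derivative fermion term, like a 5D mass, is odd under the reflection, and chiral zero modes would need a separate analysis.

\appendix

\section{A Version with a Single Critical Exponent}

In (\ref{Lag}) the photon and fermion energies grow as $p^z$ and $p^{2k}$. One cannot simply take $2k=z$, because the vertices would contain too many derivatives of $A$. We construct here a non-minimal kinetic term of order $z$ that avoids this. Let $z=4n$ be the smallest multiple of four allowed by (\ref{cond}), so that $n<k\le2n$. In 5D, $k=4$, $n=3$ and $z=12$.

Every polynomial in $y$ is uniquely the sum of a harmonic polynomial and a multiple of $y^2$. It is determined by its harmonic part and its Laplacian. For smooth $B$, let $\chi_x(y)$ be the polynomial of degree at most $2n$ such that
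\begin{itemize}
\item its harmonic part is that of the degree $2n$ Taylor polynomial of $\int_0^1ds\;y\cdot B(x+sy)$;
\item its Laplacian is the degree $2n-2$ Taylor polynomial of $(\nabla\cdot B)(x+y)$.
\end{itemize}
The coefficient of degree $j$ in $\chi_x$ is linear in the derivatives of order $j-1$ of $B$ at $x$. Let ${\sf d}_i$ run over the operators $1,\partial/\partial y_m,\nabla_y^2$, and define
\be
(W_Bu)_{i_1\ldots i_n}(x)={\sf d}_{i_1}\cdots{\sf d}_{i_n}\Big[e^{-i\chi_x(y)}u(x+y)\Big]_{y=0}\,.
\ee
This expression is local, polynomial in $B$ and its derivatives, and covariant under rotations. Under $B\to B+\nabla\varphi$, $\chi_x$ changes by the Taylor polynomial of $\varphi(x+y)-\varphi(x)$. Since at most $2n$ derivatives act, $W_Bu$ is gauge covariant. We add to the Lagrangian the term $-a_\psi\xi\,(W_B\psi)^\dagger\gamma^0W_B\psi$, with $\xi>0$. This adds $\xi\|W_Bu\|^2$ to $\vev{u,K_Bu}$.

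In the Coulomb gauge $\chi_x$ and all its derivatives are harmonic. A Laplacian acting on $e^{-i\chi}$ times a product of such derivatives can then put at most one new derivative on each factor. By induction, ${\sf d}_{i_1}\cdots{\sf d}_{i_n}e^{-i\chi}$ contains derivatives of $\chi$ of order at most $n$. Thus $W_B$, although of order $2n$, contains at most $n-1$ derivatives of $B$, and is defined for all the transverse backgrounds used in section 3.

Next, $\chi$ is linear in $B$, and ${\sf d}_i(uv)$ is a bilinear combination of the ${\sf d}_ju$ and ${\sf d}_lv$ with constant coefficients. For transverse $f$, real or complex, it follows that
\be
W_{B+f}\,u=\big(1+{\cal M}(f)\big)W_Bu\,.
\ee
The matrix ${\cal M}(f)$ is a polynomial in $f$ and its first $n-1$ derivatives, vanishes at $f=0$, and does not depend on $B$. So eq.(\ref{shift}) holds for the new $K_B$ whenever $B$ and $f$ are transverse, which is the only case we used. The form domain becomes $H^{2n}$. The bounds (\ref{modes}) remain true, because $K_B$ has only increased. The rest of sections 3 and 4 uses no other property of $K_B$ besides gauge covariance, so statements i)--iv) hold unchanged.

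For $B=0$ the new term has symbol $(1+p^2+p^4)^n$, which grows as $p^z$. The UV limit is then a free Lifshitz fixed point with a single exponent, at which $g$ has positive weighted dimension $(2-d+z)/2$.

\begin{thebibliography}{99}

\bibitem{ED} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, Phys.\ Lett.\ B {\bf 429} (1998) 263; L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 3370.

\bibitem{Anselmi} D.~Anselmi and M.~Halat, Phys.\ Rev.\ D {\bf 76} (2007) 125011; D.~Anselmi, Annals Phys.\ {\bf 324} (2009) 874.

\bibitem{IS} R.~Iengo and M.~Serone, ``A Simple UV-Completion of QED in 5D,'' Phys.\ Rev.\ D {\bf 81} (2010) 125005, arXiv:1003.4430.

\bibitem{Marques} F.~Marques, M.~Gomes and A.~J.~da Silva, arXiv:1706.00796.

\bibitem{Horava} P.~Ho\v{r}ava, Phys.\ Lett.\ B {\bf 694} (2010) 172, arXiv:0811.2217.

\bibitem{Lambert} N.~Lambert and J.~Smith, arXiv:2212.07717.

\bibitem{Barvinsky} A.~O.~Barvinsky, A.~V.~Kurov, J.~I.~Radkovski and S.~M.~Sibiryakov, ``Quantum Lifshitz--Yang--Mills Theory,'' arXiv:2612.28189.

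\bibitem{Kanazawa} T.~Kanazawa and A.~Yamamoto, arXiv:1411.4667.

\bibitem{Visser} M.~Visser, Phys.\ Rev.\ D {\bf 80} (2009) 025011, arXiv:0902.0590.

\bibitem{Slavnov} A.~A.~Slavnov, Theor.\ Math.\ Phys.\ {\bf 13} (1972) 1064.

\bibitem{Taiuti} D.~Anselmi and M.~Taiuti, arXiv:0912.0113.

\bibitem{cutoff} J.-M.~Barbaroux, M.~Dimassi and J.-C.~Guillot, arXiv:math-ph/0312011; T.~Takaesu, arXiv:1509.06136; C.~D.~J\"akel and W.~F.~Wreszinski, arXiv:1705.04652.

\bibitem{Gravejat} P.~Gravejat, C.~Hainzl, M.~Lewin and \'E.~S\'er\'e, arXiv:1204.2893; P.~Gravejat, M.~Lewin and \'E.~S\'er\'e, Commun.\ Math.\ Phys.\ {\bf 286} (2009) 179.

\bibitem{Asorey} M.~Asorey and P.~K.~Mitter, Commun.\ Math.\ Phys.\ {\bf 80} (1981) 43.

\bibitem{tuning} J.~Collins, A.~Perez, D.~Sudarsky, L.~Urrutia and H.~Vucetich, Phys.\ Rev.\ Lett.\ {\bf 93} (2004) 191301; R.~Iengo, J.~G.~Russo and M.~Serone, JHEP {\bf 11} (2009) 020.

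\bibitem{LL} E.~H.~Lieb and M.~Loss, {\it Analysis}, 2nd ed., AMS, 2001.

\bibitem{Glimm} J.~Glimm, Commun.\ Math.\ Phys.\ {\bf 5} (1967) 343.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, {\it Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992, chapters 2 and 3.

\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Simon} B.~Simon, {\it Trace Ideals and Their Applications}, 2nd ed., AMS, 2005, chapters 1 and 2.

\bibitem{KatoTrotter} T.~Kato, ``Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups,'' in {\it Topics in Functional Analysis}, Academic Press, 1978, p.~185.

\bibitem{Kallen} G.~K\"all\'en, Helv.\ Phys.\ Acta {\bf 25} (1952) 417.

\bibitem{Nagao} S.~Nagao and H.~Suzuki, arXiv:2612.09887.

\bibitem{GJ} J.~Glimm and A.~Jaffe, Acta Math.\ {\bf 125} (1970) 203.

\end{thebibliography}

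\end{document}
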